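\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bf Global null controllability in optimal time\\ for the massive Gross--Neveu model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that boundary controls can drive every $L^2$ state of the massive
Gross--Neveu model to zero in any time longer than the light-crossing time of the
interval. This threshold is optimal, and any two states can be joined in twice
that time. The proof combines a B\"acklund transformation of the massless system,
a sum rule for canonical systems, and perturbation theory in characteristic
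coordinates.
\end{abstract}

\section{Introduction}

The massive Gross--Neveu model \cite{GN}, or one-dimensional Soler model \cite{So},
is the basic nonlinear Dirac equation with scalar self-interaction. Its large
solutions are difficult to control because the energy has no sign and the
nonlinearity exchanges charge between right-moving and left-moving waves.

We study the system
\begin{equation}\label{GN}
\left\{\begin{array}{l}
u_t+u_x=i\,(\re(\bar uv)-m)\,v,\\
v_t-v_x=i\,(\re(\bar uv)-m)\,u,
\end{array}\right.
\end{equation}
on $\Omega_T=[0,T]\times[-\ell,\ell]$, where $m\in\mathbb R$. Any nonzero real
coupling constant can be reduced to this one by scaling and complex conjugation.
The controls are the incoming waves:
\begin{equation}\label{data}
(u,v)|_{t=0}=(u_0,v_0),\qquad u(t,-\ell)=h_-(t),\qquad v(t,\ell)=h_+(t).
\end{equation}

Global existence for \eqref{GN} on the line is due to Huh \cite{Hu} and, in $L^2$,
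to Zhang and Zhao \cite{ZZ}. We use a class of solutions modelled on the spaces of
Candy \cite{Ca}. Set
\begin{equation}\label{null}
\xi=\tfrac12(t-x+\ell),\qquad \eta=\tfrac12(t+x+\ell).
\end{equation}
A \emph{solution} on a compact convex polygon is a measurable pair $(u,v)$ such that
$u$ is absolutely continuous in $\eta$ for a.e.\ $\xi$, $v$ is absolutely continuous
in $\xi$ for a.e.\ $\eta$, the equations hold a.e., and
$\sup_\eta|u|\in L^2_\xi$, $\sup_\xi|v|\in L^2_\eta$. Such a pair has $L^2$ traces on
the lines $t=\mathrm{const}$ and $x=\mathrm{const}$. Section 2 contains a short proof
of the following fact.

\begin{prop}\label{wp}
For all $u_0,v_0\in L^2(-\ell,\ell)$ and $h_\pm\in L^2(0,T)$, problem
\eqref{GN}--\eqref{data} has a unique solution on $\Omega_T$.
\end{prop}

Our main theorem places no restriction on the size of the data.

\begin{thm}\label{main}
Let $m\in\mathbb R$ and $\ell>0$.
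\begin{enumerate}
\item[(i)] If $T>2\ell$, then for all $u_0,v_0\in L^2(-\ell,\ell)$ there are
$h_\pm\in L^2(0,T)$ such that $(u,v)|_{t=T}=(0,0)$.
\item[(ii)] If $T<2\ell$, then for some initial data no such controls exist.
\item[(iii)] If $T>4\ell$, then for all $u_0,v_0,u_1,v_1\in L^2(-\ell,\ell)$ there are
$h_\pm\in L^2(0,T)$ such that $(u,v)|_{t=T}=(u_1,v_1)$.
\end{enumerate}
\end{thm}

One control suffices if the other end reflects. In the next statement, the values
$\theta=\pm\pi/2$ give the bag boundary condition.

\begin{thm}\label{bag}
Fix $\theta\in\mathbb R$. Proposition \ref{wp} and Theorem \ref{main} also hold for
\eqref{GN} on the interval $(0,\ell)$, with the boundary conditions
$u(t,0)=e^{i\theta}v(t,0)$ and $v(t,\ell)=h_+(t)$.
\end{thm}

For small data, results of this kind follow from the method of Cirin\`a \cite{Ci} and
Li \cite{Li}, which exchanges the roles of $t$ and $x$; see \cite{HO} for a survey of
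first-order systems and related open problems. For \eqref{GN}, evolution in $x$ has no
positive conserved charge and can blow up (Remark \ref{blow}), so this method does not
reach large data. For semilinear wave equations, large data were treated by Zuazua
\cite{Zu} when the growth of the nonlinearity is nearly linear. Dehman, Lebeau and
Zuazua \cite{DLZ} treated defocusing powers, in a time that depends on the data, and
asked whether the time can be made uniform. Coron, Krieger and Xiang \cite{CKX} discuss
this question and answer it for steady states of wave maps. Theorem \ref{main} settles
the corresponding question for the Gross--Neveu model. We know of no earlier
controllability result for large data of \eqref{GN}, even with a time that depends on
the data.

We first send a short, strong pulse into the interval from each end. Large auxiliary
solutions are familiar from the return method \cite{Co}, and strong pulses were
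recently used for the nonlinear Schr\"odinger equation in \cite{NLS}. Here the mass is
negligible inside a short pulse, and the massless system is integrable \cite{NP,ZM}. The
pulse therefore acts on the wave that crosses it by a chain of B\"acklund
transformations. We prove that a suitable chain makes any given $L^2$ function
arbitrarily small. The argument uses a Szeg\H{o}-type sum rule for canonical systems
(compare \cite{BD}) and lower semicontinuity of the entropy, as in the spectral theory of
Deift and Killip \cite{DK} and Killip and Simon \cite{KS}. The pulses carry almost all
the charge out of the interval, and the small-data method removes the rest.

We do not decide the endpoint $T=2\ell$, nor whether two arbitrary nonzero states can be
joined when $2\ell<T\le4\ell$. The proof gives no bound on the size of the controls.

Section 2 treats characteristic problems, introduces the B\"acklund transformation, and
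outlines the construction. Section 3 proves that a pulse absorbs a large wave. Section 4
builds a solution that vanishes at the final time, and Section 5 deduces the two
theorems.

\section{Characteristic problems and the B\"acklund transformation}

In the coordinates \eqref{null} we have $\partial_\eta=\partial_t+\partial_x$ and
$\partial_\xi=\partial_t-\partial_x$. Let $R=I\times K$ be a compact rectangle in the
$(\xi,\eta)$ plane, and let $\omega:R\to\mathbb C$ be measurable with $|\omega|\le1$.
Consider
\begin{equation}\label{char}
u_\eta=is\,\omega v,\qquad v_\xi=is\,\bar\omega u,\qquad s=\re(\bar u\omega v)-m,
\end{equation}
which is \eqref{GN} where $\omega=1$. We prescribe
\begin{equation}\label{gour}
u(\xi,\eta_0)=f(\xi),\qquad v(\xi_0,\eta)=g(\eta),
\end{equation}
where $(\xi_0,\eta_0)$ is a corner of $R$, $f\in L^2(I)$ and $g\in L^2(K)$. The problem
is called \emph{forward} if both $\xi_0$ and $\eta_0$ are lower endpoints, and
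\emph{mixed} if exactly one of them is.

We work in the real Banach space
\[
X=L^2(I;C(K))\times L^2(K;C(I)).
\]
For $w=(u,v)$, problem \eqref{char}--\eqref{gour} reads $w=(f,g)+\mathcal N(w,m)$, where
\[
\mathcal N(w,m)=\Big(\int_{\eta_0}^{\eta}is\,\omega v\,d\eta',\
\int_{\xi_0}^{\xi}is\,\bar\omega u\,d\xi'\Big).
\]
By the Cauchy--Schwarz inequality, $\mathcal N$ is a continuous polynomial map from
$X\times\mathbb R$ to $X$. The traces $u(\cdot,\eta)$ and $v(\xi,\cdot)$ are bounded
linear maps from $X$ to $L^2$.

\begin{lem}\label{open}
Fix $R$, $\omega$ and the corner. Problem \eqref{char}--\eqref{gour} has at most one
solution in $X$. The set of $(f,g,m)$ for which it has a solution is open in
$L^2(I)\times L^2(K)\times\mathbb R$, and the solution depends continuously on
$(f,g,m)$.
\end{lem}

\begin{proof}
For $w,w'\in X$, set $\mathcal K=\int_0^1D_w\mathcal N(w'+r(w-w'),m)\,dr$. Choose
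$F\in L^2(I)$ and $G\in L^2(K)$, with $F,G\ge1$, that dominate the first and the second
components of $w$ and $w'$, respectively. For $h=(h_1,h_2)\in X$, write
$|h|_*=\max(|h_1|/F,|h_2|/G)$. With $C=3+|m|$, we have
\[
\frac{|(\mathcal Kh)_1|}{F}\le C\Big|\int_{\eta_0}^\eta G^2|h|_*\,d\eta'\Big|,\qquad
\frac{|(\mathcal Kh)_2|}{G}\le C\Big|\int_{\xi_0}^\xi F^2|h|_*\,d\xi'\Big|.
\]
Hence $\mathcal K$ has norm at most $\frac12$ on the Banach space $Y\subset X$ with norm
\begin{equation}\label{Y}
\|h\|_Y=\operatorname*{ess\,sup}_R\ |h|_*
\exp\Big(-2C\Big|\int_{\xi_0}^\xi F^2\Big|-2C\Big|\int_{\eta_0}^\eta G^2\Big|\Big).
\end{equation}
Any given element of $X$ belongs to $Y$ once $F$ and $G$ are enlarged. It follows that
$\mathrm{Id}-\mathcal K$ is a bijection of $X$, and so has a bounded inverse.

Two solutions $w,w'$ with the same data satisfy $(\mathrm{Id}-\mathcal K)(w-w')=0$, so
they coincide. The other assertions follow from the case $w'=w$ and the implicit
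function theorem.
\end{proof}

\begin{lem}\label{forward}
The forward problem has a solution for all $(f,g,m)$. With
$Q=\|f\|_{L^2}^2+\|g\|_{L^2}^2$, it satisfies
\begin{equation}\label{Q}
\|u(\cdot,\eta)\|_{L^2}^2\le Q,\qquad \|v(\xi,\cdot)\|_{L^2}^2\le Q .
\end{equation}
\end{lem}

\begin{proof}
Put $F=1+|f|$ and $G=1+|g|$. Let $\zeta:\mathbb C^2\to[0,1]$ be a compactly supported
Lipschitz function, and replace $s$ in \eqref{char} by
$\zeta(u/F,v/G)\re(\bar u\omega v)-m$. In the unknowns $(u/F,v/G)$, the right-hand sides
become $G^2$ and $F^2$ times uniformly Lipschitz functions that vanish at the origin.
The truncated problem is therefore solved by contraction in the norm \eqref{Y}, with a
larger $C$.

Since the truncated $s$ is real, $(|u|^2)_\eta+(|v|^2)_\xi=0$. Integration over
subrectangles gives \eqref{Q}. Gronwall's inequality then yields
\[
|u|\le e^{Q}\big(|f|+|m|\sqrt{|K|Q}\big),\qquad
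|v|\le e^{Q}\big(|g|+|m|\sqrt{|I|Q}\big).
\]
Thus $(u/F,v/G)$ stays in a bounded set that does not depend on $\zeta$. We take
$\zeta=1$ on this set.
\end{proof}

Let $\Omega\subset R$ be a compact convex polygon. A solution of \eqref{GN} on $\Omega$
extends to $R$ by keeping $u$ constant in $\eta$, and $v$ constant in $\xi$, outside
$\Omega$; on lines that miss $\Omega$ we use zero. The extension solves the forward
problem with $\omega=\mathbf 1_\Omega$, whose data are the values of $u$ and $v$ at the
points where their characteristics enter $\Omega$. Conversely, a solution of that forward
problem restricts to a solution on $\Omega$. Hence $L^2$ entry values determine exactly
one solution on $\Omega$. The case $\Omega=\Omega_T$ is Proposition \ref{wp}.

The next property follows by substitution. It shows that the mass is weak in a thin
characteristic strip.

\begin{prop}\label{scale}
If $(u,v)$ solves \eqref{char} and $\tau_1,\tau_2>0$, then
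\[
\big(\sqrt{\tau_1}\,u,\sqrt{\tau_2}\,v\big)(\xi_1+\tau_1\xi,\ \eta_1+\tau_2\eta)
\]
solves \eqref{char} with mass $m\sqrt{\tau_1\tau_2}$ and coefficient
$\omega(\xi_1+\tau_1\xi,\eta_1+\tau_2\eta)$. The $L^2$ norms of the traces
$u(\cdot,\eta)$ and $v(\xi,\cdot)$ are preserved.
\end{prop}

Identify $\mathbb C$ with $\mathbb R^2$, and let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ denote multiplication by
$i$. For $m=0$ and $\omega=1$, system \eqref{char} becomes
\begin{equation}\label{massless}
u_\eta=Jvv^Tu,\qquad v_\xi=Juu^Tv .
\end{equation}
For $g\in L^2(0,\ell)$, let $S[g](\eta)\in SL_2(\mathbb R)$ be the solution of
$S_\eta=Jgg^TS$ with $S(0)=\mathrm{Id}$. A constant incoming wave $u$ acts on $v$ by a
B\"acklund transformation of double commutation type (compare \cite{Te}).

\begin{prop}\label{back}
Let $c\in\mathbb R^2$, $\varphi=S[g]c$, $\sigma=g^T\varphi$ and
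$r(\eta)=\int_0^\eta\sigma^2$. For $\xi\ge0$, the solution of \eqref{massless} with
$u(\xi,0)=c$ and $v(0,\eta)=g(\eta)$ is
\begin{equation}\label{BT}
u=\frac{\varphi}{1+\xi r},\qquad v=g+\frac{\xi\sigma}{1+\xi r}\,J\varphi .
\end{equation}
\end{prop}

\begin{proof}
For these functions $u^Tv=\sigma/(1+\xi r)$. Both equations follow by differentiation,
using $\varphi_\eta=\sigma Jg$.
\end{proof}

\begin{remark}\label{blow}
For $\xi<0$, formula \eqref{BT} solves a mixed problem. If $r(\ell)>0$, then
$u(\cdot,\ell)$ fails to be square integrable at $\xi=-1/r(\ell)$. So the analogue of
Lemma \ref{forward} for mixed problems is false.
\end{remark}

We now outline the proof of Theorem \ref{main}(i). For small $\tau>0$, put
\[
I_0=[0,\ell],\quad I_1=[\ell,\ell+\tau],\quad I_2=[\ell+\tau,2\ell+\tau],\quad
R_{jk}=I_j\times I_k .
\]
These nine rectangles cover $\Omega_{2\ell+2\tau}$. The initial segment is a diagonal of
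$R_{00}$, and the final segment is a diagonal of $R_{22}$.

\medskip
\emph{Step 1: Absorption.} The initial data determine the solution in $R_{00}$. The
waves that leave $R_{00}$ cross pulses in $R_{10}$ and $R_{01}$ and become small.

\medskip
\emph{Step 2: Exit of the pulses.} The two pulses cross in $R_{11}$ and leave through
$R_{12}$ and $R_{21}$. There we solve mixed problems so that nothing enters $R_{22}$.

\medskip
\emph{Step 3: Removal of the remainder.} In $R_{02}$ and $R_{20}$ we solve mixed problems
with small data.

\medskip\noindent
In the following picture, $\xi$ increases to the right and $\eta$ increases upwards.
\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
$R_{02}$: small & $R_{12}$: $u$-pulse leaves & $R_{22}$: zero\\ \hline
$R_{01}$: $v$-pulse absorbs $u$ & $R_{11}$: crossing & $R_{21}$: $v$-pulse leaves\\ \hline
$R_{00}$: initial data & $R_{10}$: $u$-pulse absorbs $v$ & $R_{20}$: small\\ \hline
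\end{tabular}
\end{center}

\section{From a large wave to a small wave}

This section concerns the massless system \eqref{massless} for $\xi\ge0$ and
$0\le\eta\le\ell$. If $u(\xi,0)=f(\xi)$, then $u=S[v(\xi,\cdot)]f(\xi)$. Hence $v$ solves
the ordinary differential equation
\begin{equation}\label{ode}
v_\xi=\mathcal G(v,ff^T),\qquad \mathcal G(v,P_0):=J\,S[v]\,P_0\,S[v]^Tv,
\end{equation}
in $L^2(0,\ell)$. By Gronwall's inequality, $v\mapsto S[v]$ is bounded and Lipschitz from
bounded subsets of $L^2$ into $C([0,\ell])$. So $\mathcal G$ is Lipschitz in $v$ on
bounded sets, and it is linear in $P_0$.

We first study the averaged equation, in which $ff^T$ is replaced by the identity:
\begin{equation}\label{av}
v_\xi=JPv,\qquad P=S[v]S[v]^T,\qquad v(0)=g .
\end{equation}
We have $\partial_\eta\tr P=2v^TPJv=-2v^TJPv$, and $P=\mathrm{Id}$ at $\eta=0$. Therefore
\begin{equation}\label{flux}
\|g\|_{L^2}^2-\|v(\xi)\|_{L^2}^2=\int_0^\xi\big(\tr P(\xi',\ell)-2\big)\,d\xi' .
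\end{equation}
The integrand is nonnegative because $P>0$ and $\det P=1$. Hence \eqref{av} has a global
solution $v\in C^1([0,\infty);L^2)$. To show that it tends to zero, we express both
$\|g\|_{L^2}^2$ and the right-hand side of \eqref{flux} through scattering data.

Let $H\ge0$ be an integrable real symmetric $2\times2$ matrix function on a compact
interval, and consider the canonical system $\Psi'=zJH\Psi$. In the variables
$p=\Psi_1+i\Psi_2$ and $q=\Psi_1-i\Psi_2$, it reads
\begin{equation}\label{pq}
p'=iz(\rho p+\kappa q),\qquad q'=-iz(\bar\kappa p+\rho q),
\end{equation}
where $\rho=\frac12\tr H$, $\kappa=\frac12(H_{11}-H_{22})+iH_{12}$ and
$\rho^2-|\kappa|^2=\det H$. The transfer matrix of \eqref{pq} over the interval has the
form
\begin{equation}\label{ab}
\begin{pmatrix}a^*&b\\ b^*&a\end{pmatrix},\qquad aa^*-bb^*=1,
\end{equation}
where $a,b$ are entire and $a^*(z)=\overline{a(\bar z)}$. For a measurable function
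$\phi$ on $\mathbb R$ with $|\phi|\le1$, define
\[
\mathcal E(\phi)=-\frac1\pi\int_{\mathbb R}\log\big(1-|\phi(z)|^2\big)\,\frac{dz}{z^2}
\in[0,\infty].
\]
The next lemma is classical in substance and is related to the Krein--de Branges formula
for the exponential type \cite{Ro}. We include a proof.

\begin{lem}\label{sum}
For $\im z\ge0$, we have $|a|^2\ge1+|b|^2$ and $|a|^2\ge1+|b^*|^2$. Moreover,
\begin{equation}\label{rule}
\mathcal E(b/a)\le\int\big(\tr H-2\sqrt{\det H}\big).
\end{equation}
If $H=gg^T$ with $g\in L^2$, then $\mathcal E(b/a)=\|g\|_{L^2}^2$.
\end{lem}

\begin{proof}
Let $\im z\ge0$ and $D=|q|^2-|p|^2$. By \eqref{pq} and the Cauchy--Schwarz inequality,
\[
D'=2\im z\,\big[\rho(|p|^2+|q|^2)+2\re(\kappa q\bar p)\big]
\ge2\im z\,\sqrt{\det H}\,|D| .
\]
For the solution that goes from $(0,1)$ to $(b,a)$, this gives
\begin{equation}\label{low}
|a|^2-|b|^2\ge\exp\Big(2\im z\int\sqrt{\det H}\Big).
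\end{equation}
For the solution that goes from $(a,-b^*)$ to $(1,0)$, it gives $|a|^2-|b^*|^2\ge1$.

The function $\log|a|$ is thus nonnegative and harmonic in the upper half-plane, and
continuous up to $\mathbb R$. Its Poisson representation is
\[
\frac{\log|a(iy)|}{y}=k+\frac1\pi\int_{\mathbb R}\frac{\log|a(z)|}{z^2+y^2}\,dz,\qquad
k=\lim_{y\to\infty}\frac{\log|a(iy)|}{y}.
\]
We have $a(iy)=1+y\int\rho+O(y^2)$, and $|a|^{-2}=1-|b/a|^2$ on $\mathbb R$. Letting
$y\downarrow0$ and using monotone convergence, we obtain
\[
\int\tr H=2k+\mathcal E(b/a).
\]
By \eqref{low}, $k\ge\int\sqrt{\det H}$. This proves \eqref{rule}.

It remains to show that $k=0$ when $H=gg^T$. Given $\epsilon\in(0,1)$, choose a nowhere
vanishing step function $w$, with $N$ steps, such that $\|H-ww^T\|_{L^1}\le\epsilon^2$
and $\|w\|_{L^2}\le\|g\|_{L^2}+1$. On each step, define the symmetric matrix $\Lambda$ by
$\Lambda w=w$ and $\Lambda Jw=\epsilon Jw$. Then
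\[
\|\Lambda JH\Lambda^{-1}\|\le\epsilon|w|^2+\epsilon^{-1}\|H-ww^T\| .
\]
Gronwall's inequality on each step bounds the norm of the transfer matrix by
$\epsilon^{-N}\exp\big(\epsilon|z|(\|w\|_{L^2}^2+1)\big)$. Hence
$k\le\epsilon(\|w\|_{L^2}^2+1)$, and we let $\epsilon\to0$.
\end{proof}

\begin{lem}\label{decay}
For every $g\in L^2(0,\ell)$, the solution of \eqref{av} satisfies
$\|v(\xi)\|_{L^2}\to0$ as $\xi\to\infty$.
\end{lem}

\begin{proof}
We use a Lax pair to relate the scattering data of $g$ to those of the outgoing wave
$P(\cdot,\ell)$, and then compare the two sum rules.

\medskip
\emph{Step 1.} Put $A=Jvv^T$ and $B=PJ$. From \eqref{av} and $P_\eta=AP+PA^T$, we find
\[
A_\xi=-[A,B],\qquad B_\eta=[A,B].
\]
These are the equations of the principal chiral field, as in \cite{ZM}. If
\begin{equation}\label{lm}
\lambda^{-1}+\mu^{-1}=1,
\end{equation}
then $\lambda A_\xi-\mu B_\eta+\lambda\mu[A,B]=0$.

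Let $\Psi_\eta=\lambda A\Psi$ with $\Psi(\xi,0)=\mathrm{Id}$. Since $A$ is $C^1$ in $\xi$
with values in $L^1(0,\ell)$, the matrix $\Psi$ is $C^1$ in $\xi$ with values in
$W^{1,1}(0,\ell)$. The matrix $E=\Psi_\xi-\mu B\Psi$ satisfies $E_\eta=\lambda AE$ and
$E(\xi,0)=-\mu J$. Hence $E=-\mu\Psi J$. Integrating this identity along $\eta=\ell$, we
get
\begin{equation}\label{square}
U_\xi(\mu)\,V_0(\lambda)=V_\xi(\lambda)\,e^{\mu\xi J}.
\end{equation}
Here $V_\xi(\lambda)=\Psi(\xi,\ell)$, and $U_\xi(\mu)$ is the transfer matrix of
$U'=\mu B(\cdot,\ell)U$ over $[0,\xi]$. From now on in this proof, the subscript $\xi$ is
a label and not a derivative.

\medskip
\emph{Step 2.} The matrix $V_\xi$ belongs to the canonical system with
$H=v(\xi)v(\xi)^T$. The matrix $U_\xi$ belongs to the one with $H=J^TP(\cdot,\ell)J$.
Denote their coefficients in \eqref{ab} by $(a_\xi,b_\xi)$ and $(\alpha_\xi,\beta_\xi)$,
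respectively. In the variables $(p,q)$ we have
$e^{\mu\xi J}=\mathrm{diag}(e^{i\mu\xi},e^{-i\mu\xi})$. The upper right entry of
\eqref{square} is therefore
\begin{equation}\label{entry}
\alpha_\xi^*(\mu)\,b_0(\lambda)+\beta_\xi(\mu)\,a_0(\lambda)
=b_\xi(\lambda)\,e^{-i\mu\xi}.
\end{equation}

Let $\im\mu<0$, so that $\im\lambda>0$ by \eqref{lm}. Set
\[
\phi_\xi(\mu)=\frac{\beta_\xi(\mu)}{\alpha_\xi^*(\mu)},\qquad
\phi(\mu)=-\frac{b_0(\lambda)}{a_0(\lambda)} .
\]
By Lemma \ref{sum}, both functions are holomorphic and bounded by $1$ in the lower
half-plane, and both denominators have modulus at least $1$. By \eqref{flux},
$|b_\xi(\lambda)|\le\exp(|\lambda|\,\|g\|_{L^2}^2)$. So \eqref{entry} gives
\begin{equation}\label{conv}
|\phi_\xi(\mu)-\phi(\mu)|\le\exp\big(|\lambda|\,\|g\|_{L^2}^2+\xi\im\mu\big)\to0
\quad\text{as }\xi\to\infty .
\end{equation}

\medskip
\emph{Step 3.} The boundary values of $\phi_\xi$ are bounded in
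$\mathcal H=L^2(\mathbb R,d\mu/(1+\mu^2))$. By \eqref{conv}, every weak limit point has
the same Poisson integral as the boundary value of $\phi$. Hence
$\phi_\xi\rightharpoonup\phi$ in $\mathcal H$. The functional $\mathcal E$ is convex, and
it is lower semicontinuous in $\mathcal H$ by Fatou's lemma. It is therefore weakly lower
semicontinuous:
\[
\mathcal E(\phi)\le\liminf_{\xi\to\infty}\mathcal E(\phi_\xi).
\]

Relation \eqref{lm} gives $|d\mu|/\mu^2=|d\lambda|/\lambda^2$ on the real line. By the
last assertion of Lemma \ref{sum},
\[
\mathcal E(\phi)=\mathcal E(b_0/a_0)=\|g\|_{L^2}^2 .
\]
On the other hand, $|\phi_\xi|=|\beta_\xi/\alpha_\xi|$ on $\mathbb R$ and $\det P=1$. So
\eqref{rule} and \eqref{flux} give
\[
\mathcal E(\phi_\xi)\le\|g\|_{L^2}^2-\|v(\xi)\|_{L^2}^2 .
\]
The last three displays show that $\limsup_{\xi\to\infty}\|v(\xi)\|_{L^2}^2\le0$.
\end{proof}

\begin{cor}\label{mirror}
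For every $g\in L^2(0,\ell)$ and $\delta>0$, there is a step function $f$ on $[0,1]$ such
that the forward solution of \eqref{massless} on $[0,1]\times[0,\ell]$ with data $(f,g)$
satisfies $\|v(1,\cdot)\|_{L^2}<\delta$. In other words, finitely many transformations
\eqref{BT} map $g$ into the $\delta$-neighborhood of zero.
\end{cor}

\begin{proof}
Let $v$ solve \eqref{av}, and choose $M>0$ with $\|v(M)\|_{L^2}<\delta$. Let $f_n$ take
the values $(\sqrt2,0)^T$ and $(0,\sqrt2)^T$ alternately on intervals of length $1/n$.
Then $f_nf_n^T\to\mathrm{Id}$ weakly-$*$ in $L^\infty(0,M)$.

Let $(u_n,v_n)$ be the forward solution with data $(f_n,g)$. By \eqref{Q},
$\|v_n(\xi)\|_{L^2}^2\le\|g\|_{L^2}^2+2M$ on $[0,M]$. By \eqref{ode},
\[
v_n(\xi)-v(\xi)=\int_0^\xi\big[\mathcal G(v_n,f_nf_n^T)-\mathcal G(v,f_nf_n^T)\big]\,d\xi'
+\int_0^\xi\mathcal G(v,f_nf_n^T-\mathrm{Id})\,d\xi' .
\]
The last integral tends to zero in $L^2$, uniformly on $[0,M]$, because $v$ is uniformly
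continuous there. Gronwall's inequality gives $v_n(M)\to v(M)$ in $L^2$. Fix a large $n$
and rescale $[0,M]$ to $[0,1]$ by Proposition \ref{scale}.
\end{proof}

\section{From a small wave to the zero solution}

We restore the mass and fill in the nine rectangles $R_{jk}$. Solutions on these
rectangles form a solution on their union if $u$ matches across the edges
$\eta=\mathrm{const}$ and $v$ matches across the edges $\xi=\mathrm{const}$. Below,
\emph{rescaled} means that Proposition \ref{scale} has been used to replace $I_1$ by
$[0,1]$ and to translate $I_2$ to $[0,\ell]$. We also use the symmetry of \eqref{GN} under
the exchange $(u,v,\xi,\eta)\leftrightarrow(v,u,\eta,\xi)$.

\begin{lem}\label{nine}
Let $u_0,v_0\in L^2(-\ell,\ell)$. For all sufficiently small $\tau>0$, there is a solution
of \eqref{GN} on $\Omega_{2\ell+2\tau}$ that equals $(u_0,v_0)$ at $t=0$ and vanishes at
$t=2\ell+2\tau$.
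\end{lem}

\begin{proof}
Apply Lemma \ref{open} at the zero solution. We obtain $\delta>0$ such that both mixed
problems on a square of side $\ell$, with mass $m$ and $\omega=1$, are solvable whenever
$\|f\|_{L^2},\|g\|_{L^2}<\delta$.

\medskip
\emph{Step 1.} On $R_{00}$, solve the forward problem with
$\omega=\mathbf 1_{\{t\ge0\}}$ and the data $u_0(\ell-2\xi)$, $v_0(2\eta-\ell)$. The
solution equals $(u_0,v_0)$ at $t=0$ and does not depend on $\tau$. The other eight
rectangles lie in $\{t\ge0\}$, and on them we take $\omega=1$.

Let $f$ be given by Corollary \ref{mirror} for $g=v(\ell,\cdot)$ and this $\delta$. On
$R_{10}$, solve the forward problem with
\[
u(\xi,0)=\tau^{-1/2}f\big((\xi-\ell)/\tau\big),\qquad v(\ell,\eta)=g(\eta).
\]
The rescaled problem has data $(f,g)$ and mass $m\sqrt\tau$. By Lemma \ref{open}, its
solution converges in $X$ to the massless one as $\tau\to0$. Treat $R_{01}$ in the same
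way, with the roles of $u$ and $v$ exchanged. For small $\tau$, we obtain
\begin{equation}\label{s1}
\|v(\ell+\tau,\cdot)\|_{L^2(I_0)}<\delta,\qquad
\|u(\cdot,\ell+\tau)\|_{L^2(I_0)}<\delta .
\end{equation}
In addition, the rescaled traces of $u$ on $I_1\times\{\ell\}$ and of $v$ on
$\{\ell\}\times I_1$ converge in $L^2(0,1)$.

\medskip
\emph{Step 2.} Use these two traces as data for the forward problem on $R_{11}$. The
rescaled problem has convergent data and mass $m\tau$. By Lemmas \ref{open} and
\ref{forward}, its solution converges in $X$. In particular, the rescaled trace $f_\tau$
of $u$ on $I_1\times\{\ell+\tau\}$ converges to some $f_*\in L^2(0,1)$.

On $R_{12}$, consider the mixed problem in which $u$ equals this trace on
$\eta=\ell+\tau$ and $v=0$ on $\xi=\ell+\tau$. Its rescaled data and mass are
$(f_\tau,0,m\sqrt\tau)$. They converge to $(f_*,0,0)$, for which $(u,v)=(f_*,0)$ is a
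solution. By Lemma \ref{open}, the problem is solvable for small $\tau$, and the rescaled
solution converges to $(f_*,0)$ in $X$. Treat $R_{21}$ symmetrically, with $u=0$ on
$\eta=\ell+\tau$. For small $\tau$, we obtain
\begin{equation}\label{s2}
\|v(\ell,\cdot)\|_{L^2(I_2)}<\delta,\qquad \|u(\cdot,\ell)\|_{L^2(I_2)}<\delta .
\end{equation}

\medskip
\emph{Step 3.} On $R_{02}$, prescribe $u$ on $\eta=\ell+\tau$ by its trace from $R_{01}$,
and $v$ on $\xi=\ell$ by its trace from $R_{12}$. This mixed problem is solvable by
\eqref{s1}, \eqref{s2} and the choice of $\delta$. The same holds on $R_{20}$, with $v$
taken from $R_{10}$ and $u$ from $R_{21}$. On $R_{22}$, set $u=v=0$.

All matching conditions hold by construction. We restrict the resulting solution to
$\Omega_{2\ell+2\tau}$, whose final segment lies in $R_{22}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{bag}}

\begin{proof}[Proof of Theorem \ref{main}]
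For (i), take the solution of Lemma \ref{nine} with $2\ell+2\tau\le T$ and extend it by
zero up to time $T$. Its traces $h_-=u(\cdot,-\ell)$ and $h_+=v(\cdot,\ell)$ belong to
$L^2(0,T)$. By uniqueness in Proposition \ref{wp}, they are the required controls.

For the other two parts, we use the invariance of \eqref{GN} under the time reversal
\begin{equation}\label{rev}
(u,v)(t,x)\mapsto(\bar v,\bar u)(T-t,x).
\end{equation}
If $T>4\ell$, then part (i) drives both $(u_0,v_0)$ and $(\bar v_1,\bar u_1)$ to zero in
time $T/2$. Apply \eqref{rev} to the second solution and join it to the first at $t=T/2$.
This proves (iii).

Now let $T<2\ell$, and let $\Sigma=\{t=T/2,\ |x|\le\ell-T/2\}$. By Proposition \ref{wp}
and time reversal, there is a solution on $\Omega_{T/2}$ whose trace on $\Sigma$ is
nonzero. Let $(u_0,v_0)$ be its initial value. In the trapezoid
$\{0\le t\le T/2,\ |x|\le\ell-t\}$, all characteristics enter at $t=0$. By uniqueness,
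every solution with this initial value therefore has the same nonzero trace on $\Sigma$.
The same argument, applied after \eqref{rev}, shows that a solution that vanishes at
$t=T$ also vanishes on $\Sigma$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bag}]
Let $\omega_\theta=1$ for $x>0$ and $\omega_\theta=e^{2i\theta}$ for $x<0$. System
\eqref{char} with $\omega=\omega_\theta$ is invariant under the involution
\[
\mathcal R(u,v)(t,x)=\big(e^{i\theta}v,\ e^{-i\theta}u\big)(t,-x).
\]
Solutions of \eqref{GN} on $[0,T]\times[0,\ell]$ with $u=e^{i\theta}v$ at $x=0$ are
exactly the restrictions of $\mathcal R$-invariant solutions of this system on
$\Omega_T$. Extend the initial data and the control to invariant data. Lemmas \ref{open}
and \ref{forward}, with $\omega=\omega_\theta\mathbf 1_{\Omega_T}$, give a unique
solution, which is invariant by uniqueness. This is the analogue of Proposition \ref{wp}.

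Next, repeat the proof of Lemma \ref{nine} with $\omega$ multiplied by $\omega_\theta$.
The rectangles $R_{01}$, $R_{12}$ and $R_{02}$ lie in $\{x\ge0\}$, so the construction on
them is unchanged. On $R_{10}$, $R_{21}$ and $R_{20}$, use the images of these solutions
under $\mathcal R$. The forward problems on $R_{00}$ and $R_{11}$ have invariant data, and
hence invariant solutions. The rescaled coefficient on $R_{11}$ does not depend on
$\tau$, so the convergence in Step 2 still holds. We obtain an invariant solution that
vanishes at $t=2\ell+2\tau$, which proves (i).

The time reversal \eqref{rev} preserves the condition $u=e^{i\theta}v$ at $x=0$. Parts
(ii) and (iii) now follow as before, with uniqueness applied to the invariant extensions.
\end{proof}

\end{document}
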